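# Functional Linear Regression under Arbitrary Sampling: Minimax Risk and Optimal Design

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the minimax prediction risk of scalar-on-function linear regression from point evaluations, for arbitrary sampling designs and every measurement noise level $\sigma\in[0,1]$. The constants depend on neither. For every deterministic design with unknown covariance eigenvalues, the risk is the sum of two terms given by convex programs. One extra, uniformly placed measurement per curve removes the second term, and also allows the eigenfunctions to be unknown.

We then optimize over designs. Let the eigenvalues decay like $k^{-2\alpha}$, let the slope have smoothness $s$, and put $\nu=2\alpha+2s$. With $n$ curves and $m$ measurements per curve, the smallest attainable risk is of order
$$
n^{-\frac{\nu}{\nu+1}}+\Big(\frac{\sigma^2}{nm}\Big)^{\frac{\nu}{\nu+2\alpha+1}}+(nm)^{-\frac{\nu}{\nu+2}} .
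$$
The second term is the cost of noise and the third is the cost of discretization itself. We also find the rate of independent uniform sampling at every noise level and attain it adaptively. Without noise this design is suboptimal, and its rate is governed by a staircase function of $\alpha$. Finally, we find the best rate among common grids.

## 1 Introduction

Functional linear regression (FLR) relates a scalar response to a random curve through an unknown slope function. Its minimax theory is classical when whole curves are available (Hall and Horowitz, 2007; Cai and Yuan, 2012). In practice the data are
$$
Y_i=\langle X_i,\beta\rangle+\varepsilon_i,\qquad Z_{ij}=X_i(t_{ij})+\delta_{ij},\qquad j\le m_i,\ i\le n, \tag{1.1}
$$
where the errors $\delta_{ij}$ have variance $\sigma^2$. We call the collection of sites $t_{ij}$ the design.

Write $\nu=2\alpha+2s$ and $\kappa=4\alpha+2s+1$. Cai and Li (2026) treated two designs, with trigonometric eigenfunctions and fixed $\sigma>0$. For $m$ independent uniform sites per curve they proved the rate $n^{-\nu/(\nu+1)}+(nm)^{-\nu/\kappa}$. For a common equally spaced grid they found two further terms, $m^{-\nu}$ and $m^{-4\alpha}$. They left open the sharp theory of irregular, nonuniform and partially deterministic designs, and the case of unknown eigenfunctions. Yan and Yao (2026a,b) have since handled unknown eigenfunctions for independent sites.

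Three questions remain. What is the risk of a given design? How much of it is due to discretization, and how much to noise? Where should a limited number of measurements be placed? Table 1 summarizes our answers.

**Table 1.** Minimax prediction risk. Here $r_{\rm dense}=n^{-\nu/(\nu+1)}$ and $r_{\rm noise}=(\sigma^2/nm)^{\nu/\kappa}$. The functionals $\Psi$ and $\Xi$ are defined in Section 3, and $\gamma$ in Section 4. The row with $\sigma=0$ carries an explicit logarithmic factor when $2\alpha$ is an integer.

| Design | Covariance | Risk |
|---|---|---|
| Any | known | $\Psi$ |
| Any deterministic | unknown eigenvalues | $\Psi+\Xi$ |
| Any with two uniform sites per curve, $\sigma\asymp1$ | unknown eigenfunctions | $\Psi$ |
| Independent, $\sigma^2\ge m^{1-2\alpha}$ | unknown eigenfunctions | $r_{\rm dense}+r_{\rm noise}$ |
| Independent, $\sigma=0$ | unknown eigenfunctions | $r_{\rm dense}+(nm^\gamma)^{-\nu/(\nu+1+\gamma)}$ |
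| Best design | unknown eigenfunctions | $r_{\rm dense}+r_{\rm noise}+(nm)^{-\nu/(\nu+2)}$ |
| Best common grid | unknown eigenvalues | $r_{\rm dense}+r_{\rm noise}+m^{-\nu}+m^{-8\alpha}$ |

The first three rows require no condition on the spacing of the sites or on the balance of the $m_i$. They solve the design problem posed by Cai and Li. The remaining rows change how the known rates should be read. The term $(nm)^{-\nu/\kappa}$ is a cost of noise, and discretization alone costs only $(nm)^{-\nu/(\nu+2)}$. The term $m^{-4\alpha}$ is a cost of equal spacing, and a better common grid squares it.

The proofs have three main ingredients.

1. After whitening, each curve gives a Gaussian vector with a well-conditioned covariance matrix, however its sites are arranged. The problem then splits into two linear problems.
2. One uniform site gives an unbiased residual for any candidate slope. A projected iteration uses these residuals to invert the covariance without estimating it.
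3. We compute the information in $m$ uniform sites, up to constants, at every frequency and noise level. For smooth curves and small noise it is carried by rare clusters of sites.

### 1.1 Related work

The comparison of common and independent designs goes back to Cai and Yuan (2011) for mean estimation. For FLR, Zhou, Yao and Zhang (2023) and Sphabmixay (2026) give conditions under which the fully observed rate is attained. The matching bounds of Cai and Li (2026) and Yan and Yao (2026a,b) are the closest results to ours. They concern independent sites or an equal grid, and do not give the sharp dependence on $\sigma$. The covariance conditions of Yan and Yao differ in form from ours. Ji and Müller (2017) and Huang and Kao (2025) construct designs for functional data under other criteria.

Several of our tools are borrowed.

- The functional $\Psi$ is a version of the one that Pathak, Wainwright and Xiao (2023) use for linear observations under an elliptical constraint.
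- Hardest hypercubes come from Donoho, Liu and MacGibbon (1990), and the modulus in $\Xi$ follows Donoho (1994).
- Products of distinct measurements of one curve are used by Yao, Müller and Wang (2005) and in the 2026 papers above. Growing batches are standard in optimization (Friedlander and Schmidt, 2012).
- Close random sites are known to help in variance estimation (Shen, Gao, Witten and Han, 2020; Aronow and Lopatto, 2026).
- Pairs of coprime grids come from signal processing (Vaidyanathan and Pal, 2011).

### 1.2 Organization of the paper

Section 2 gives the model. Section 3 treats arbitrary designs, Section 4 the independent design, and Section 5 optimal designs. Section 6 discusses estimation loss and limitations. The appendices contain the proofs.

We identify $[0,1)$ with the circle and use the basis $e_0=1$, $e_k=\sqrt2\cos(2\pi k\cdot)$, $e_{-k}=\sqrt2\sin(2\pi k\cdot)$ for $k\ge1$. Put $f_k=\langle f,e_k\rangle$, $\bar k=1+|k|$ and $\|f\|_r^2=\sum_k\bar k^{2r}f_k^2$, with $\|f\|=\|f\|_0$. The projection onto frequencies $|k|<d$ is $Q_d$, and $\|\cdot\|_F$ is the Hilbert–Schmidt norm. Constants in $\lesssim$ and $\asymp$ depend only on $\alpha$, $s$ and the fixed constants of Section 2. Unless stated otherwise, they do not depend on $n$, $\sigma$ or the design.

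## 2 Problem Formulation

In (1.1), the $X_i$ are independent copies of a continuous centered Gaussian process with covariance operator $\Sigma$. The errors $\varepsilon_i\sim N(0,\sigma_\varepsilon^2)$ and $\delta_{ij}\sim N(0,\sigma^2)$ are independent of each other and of the curves. The variance $\sigma_\varepsilon^2$ is unknown and lies in a fixed interval $[v_-,v_+]$ with $0<v_-<v_+$. We assume $\alpha>1/2$, $s\ge0$, $\|\beta\|_s\le R$ and $\sigma\in[0,1]$. Except in Section 4.2, estimators may use $\alpha$, $s$ and $\sigma$.

**Assumption 1 (Design).** A design $\mathcal T=(T_1,\dots,T_n)$ consists of independent nonempty finite lists $T_i=(t_{i1},\dots,t_{im_i})$, with known laws, independent of the curves and errors. The lists may be deterministic.

Let $\Lambda=\operatorname{diag}(\bar k^{-2\alpha})$ and write
$$
\Sigma=\Lambda^{1/2}U\Lambda^{1/2},\qquad b=\Lambda^{1/2}\beta,\qquad a=Ub .
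$$
Then $b$ ranges over $\mathcal E=\{b:\|b\|_{\nu/2}\le R\}$. For fixed $0<c_-<c_+\le c_1$, we use three classes $\mathcal U_{\rm diag}\subset\mathcal U_{\rm reg}\subset\mathcal U$.

- $\mathcal U$ contains all self-adjoint $U$ with $c_-I\preceq U\preceq c_+I$. No eigengaps and no knowledge of the eigenfunctions are assumed.
- $\mathcal U_{\rm reg}$ also requires $\|Uh\|_{\nu/2}\le c_1\|h\|_{\nu/2}$. This says that $\Sigma$ maps $H^s$ boundedly into $H^{s+2\alpha}$.
- $\mathcal U_{\rm diag}$ contains the diagonal members of $\mathcal U$. It is the class of Cai and Li.

The prediction loss is
$$
\mathcal R(\hat\beta)=\langle\hat\beta-\beta,\Sigma(\hat\beta-\beta)\rangle\asymp\|\hat b-b\|^2,\qquad \hat b=\Lambda^{1/2}\hat\beta .
$$
For a class $\mathcal V$, let $\mathcal M(\mathcal T;\mathcal V)=\inf_{\hat\beta}\sup\mathbb E\mathcal R(\hat\beta)$, with the supremum over $U\in\mathcal V$, $\beta$ and $\sigma_\varepsilon$. Any estimate of $b$ may be projected onto $\mathcal E$, which does not increase $\|\hat b-b\|$ and makes $\hat\beta$ well defined.

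For a list $T$, define
$$
S_Th=\big((\Lambda^{1/2}h)(t)\big)_{t\in T},\quad V_T=S_TS_T^*+\sigma^2I,\quad A_T=V_T^{-1/2}S_T,\quad P_T=A_T^*A_T .
$$
If $\sigma=0$, repeated sites are deleted, so $V_T$ is invertible. We have $0\preceq P_T\preceq I$ and $\operatorname{rank}P_T\le|T|$. A subscript $i$ refers to $T_i$. The **whitened data** and the **information operator** are
$$
\xi_i=V_i^{-1/2}(Z_{ij})_j,\qquad J=\sum_{i=1}^n\mathbb EP_i .
$$
Neither involves an unknown parameter.

## 3 Arbitrary Design

For a bounded operator $J\succeq0$, define
$$
\Psi(J)=\sup\Big\{\operatorname{tr}G:\ G\succeq0,\ \ \sum_k\bar k^\nu G_{kk}\le1,\ \ J^{1/2}GJ^{1/2}\preceq I\Big\}.
$$
This is the size of the largest smooth perturbation that the design cannot resolve in any direction. For a deterministic design, also define
$$
\omega_k=\sup\Big\{h_k:\ \sup_\ell|h_\ell|\le1,\ \sum_i\|A_i\operatorname{diag}(h)A_i^*\|_F^2\le1\Big\},\qquad \Xi=\sup_k\bar k^{-\nu}\omega_k^2 .
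$$
Here $\omega_k$ is the largest relative change in the $k$th eigenvalue that can go undetected.

### 3.1 Oracle Estimator

Lemma A.2 provides an operator $B=B[J]$ such that
$$
\sup_{\|h\|_{\nu/2}\le1}\|(I-BJ)h\|^2+\operatorname{tr}(BJB^*)\le2\Psi(J). \tag{3.1}
$$
When $U$ is known, take $\hat b=B[UJU]\,U\sum_iA_i^*\xi_iY_i$.

**Theorem 3.1 (Oracle upper bound).** For every design and every $U\in\mathcal U$, we have $\mathcal M(\mathcal T;\{U\})\lesssim\Psi(UJU)$.

### 3.2 Lower Bound

**Theorem 3.2 (Lower bound).** For every design and every $U\in\mathcal U$, we have $\mathcal M(\mathcal T;\{U\})\gtrsim\Psi(UJU)$, even if $\sigma_\varepsilon$ is known. For every deterministic design, $\mathcal M(\mathcal T;\mathcal U_{\rm diag})\gtrsim\Xi$.

For diagonal $U$, the substitution $G\mapsto UGU$ shows that $\Psi(UJU)\asymp\Psi(J)$.

### 3.3 Unknown Eigenvalues

For a deterministic design, Appendix B constructs symmetric matrices $M_{ik}$ such that, for all bounded sequences $h$,
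$$
\Big|h_k-\sum_i\operatorname{tr}\big(M_{ik}A_i\operatorname{diag}(h)A_i^*\big)\Big|\le\omega_k\sup_\ell|h_\ell|,\qquad\sum_i\|M_{ik}\|_F^2\le\omega_k^2 . \tag{3.2}
$$
Let $\hat u_k$ be $1+\sum_i\operatorname{tr}\{M_{ik}(\xi_i\xi_i^\top-I)\}$, clipped to $[c_-,c_+]$. Put $\hat a=B[J]\sum_iA_i^*\xi_iY_i$ and $\hat b_k=\hat a_k/\hat u_k$.

**Theorem 3.3 (Upper bound with unknown eigenvalues).** For every deterministic design, $\mathcal M(\mathcal T;\mathcal U_{\rm diag})\lesssim\Psi(J)+\Xi$.

### 3.4 Unknown Eigenfunctions

Let $\mathcal T^+$ be $\mathcal T$ with one independent uniform site $t_i'$ added to each curve, and let $Z_i'$ be the measurement there. The symbols $A_i$, $\xi_i$ and $J$ still refer to $\mathcal T$. For a candidate value $x$ of $b$, form the residual
$$
r_i(x)=Y_i-(\Lambda^{-1/2}x)(t_i')\,Z_i' .
$$
Fix a cutoff $d$ and a bounded operator $B=Q_dB$. Put $\rho=1-c_-/c_+$, and let $l_*$ be the least positive integer with $\rho^{l_*}\le1/n$. Assign the subjects independently to disjoint batches $I_1,\dots,I_{l_*}$, with probabilities $p_l=(1-\rho)\rho^{l_*-l}$. Unassigned subjects are not used. Starting from $x_0=0$, iterate
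$$
x_l=\Pi\Big(x_{l-1}+\frac1{c_+p_l}\sum_{i\in I_l}BA_i^*\xi_i\,r_i(x_{l-1})\Big), \tag{3.3}
$$
where $\Pi$ is the metric projection onto $Q_d\mathcal E$. The estimator is $\hat b=x_{l_*}$.

**Theorem 3.4 (One random site replaces the covariance).** For every design,
$$
\mathcal M(\mathcal T^+;\mathcal U_{\rm reg})\lesssim\Psi(J).
$$
If the law of each $T_i$ is invariant under rotations of the circle, the same bound holds over $\mathcal U$. In that case $J$ is diagonal, and for every $d\ge1$,
$$
\mathcal M(\mathcal T^+;\mathcal U)\lesssim\sum_{|k|<d}J_{kk}^{-1}+d^{-\nu}. \tag{3.4}
$$

### 3.5 Discussion

**Corollary 3.5 (Minimax risk of an arbitrary design).**

(a) For every design and every known $U\in\mathcal U$, we have $\mathcal M(\mathcal T;\{U\})\asymp\Psi(UJU)$.

(b) For every deterministic design,
$$
\mathcal M(\mathcal T;\mathcal U_{\rm diag})\asymp\Psi(J)+\Xi .
$$

(c) Let $\sigma\ge\sigma_0>0$. Suppose each $T_i$ contains two uniform sites that are independent of each other and of its other sites. Then $\mathcal M(\mathcal T;\mathcal U_{\rm reg})\asymp\Psi(J)$, with constants depending also on $\sigma_0$.

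A design must therefore perform two separate tasks. It must resolve the cross-covariance, at cost $\Psi$, and identify the covariance, at cost $\Xi$. The second cost is a supremum over frequencies rather than a sum, so each eigenvalue can be estimated on its own. It disappears once one site per curve is randomized, however many deterministic sites there are.

## 4 Independent Design

In this section all sites are independent and uniform, and the counts $m_i$ are deterministic. Write
$$
\alpha+\tfrac12=q+\vartheta,\qquad q\ge1\text{ an integer},\quad 0\le\vartheta<1 .
$$
For $y\in(0,\infty)^q$ and $k\ge1$, define
$$
\tau(y)=\int_0^\infty L^{2\alpha-2}\prod_{j=1}^q\Big(1\wedge\frac{y_j}L\Big)^2dL,\qquad
W_m(k)=1\wedge\int_{[0,1]^q}\frac{m\,dx}{\sigma^2k^{2\alpha}+k\,\tau(\mathbf 1+kx/m)} .
$$
The function $\tau$ plays the role of the error variance in predicting $X(t)$ from neighbors at distances $y_1,\dots,y_q$. It is symmetric, nondecreasing in each coordinate, and homogeneous of degree $2\alpha-1$. Hence $W_m$ is nonincreasing, and
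$$
W_m(1)\asymp1,\qquad W_m(2k)\ge4^{-\alpha}W_m(k),\qquad W_{m+1}\asymp W_m . \tag{4.1}
$$

### 4.1 Upper and Lower Bounds

The following result is the main technical step.

**Proposition 4.1 (Information in uniform sites).** Let $T$ consist of $m\ge q+2$ independent uniform sites, and put $w_k=\mathbb E\langle e_k,P_Te_k\rangle$. Then, for all $k\in\mathbb Z$ and $d\ge1$,
$$
w_k\gtrsim W_m(\bar k),\qquad\sum_{d\le k<2d}w_k\lesssim d\,W_m(d).
$$

Thus $n(d)=\sum_iW_{m_i}(d)$ is the effective number of fully observed curves at frequency $d$.

**Theorem 4.2 (Minimax rate under independent design).** Let $m_i\ge q+3$ for all $i$, and let $d_*$ be the least positive integer with $d_*^{\nu+1}\ge n(d_*)$. For every class $\mathcal V$ with $c_+I\in\mathcal V\subset\mathcal U$,
$$
\mathcal M(\mathcal T;\mathcal V)\asymp d_*^{-\nu}.
$$

### 4.2 Adaptive Estimator

Split the subjects into four groups. The first estimates $\alpha$ from the variance of one Fourier score. The second estimates $\sigma$ from curves with tightly clustered sites. The third runs (3.3) for each cutoff, and the fourth selects the cutoff. Appendix E gives the construction.

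**Theorem 4.3 (Adaptive upper bound).** Fix $\bar\alpha>1/2$ and let $m_i=m\ge\bar\alpha+4$. There is an estimator that uses only the data and $\bar\alpha,R,c_-,c_+$, and whose risk over $\mathcal U$ is $\lesssim d_*^{-\nu}$ for every $\alpha\in(1/2,\bar\alpha]$, $s\ge0$ and $\sigma\in[0,1]$. The constant may also depend on $\bar\alpha$.

### 4.3 Discussion

Put
$$
\gamma=q+\min(2\vartheta,1).
$$
Let $\iota=1$ if $\vartheta=1/2$, let $\iota=-1$ if $\vartheta=0$, and let $\iota=0$ otherwise.

**Corollary 4.4 (Phase transitions).** Let $m_i=m$ in Theorem 4.2.

(a) If $\sigma^2\ge m^{1-2\alpha}$, then $\mathcal M\asymp r_{\rm dense}+r_{\rm noise}$.

(b) If $\sigma=0$, then
$$
\mathcal M\asymp r_{\rm dense}+\Big\{nm^\gamma\log^{\iota}\big(e+n/m^{\nu+1}\big)\Big\}^{-\frac\nu{\nu+1+\gamma}} .
$$

(c) For any $\sigma$, we have $\mathcal M\asymp r_{\rm dense}$ if and only if $m\gtrsim n^{1/(\nu+1)}+\sigma^2n^{2\alpha/(\nu+1)}$.

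The exponent $\gamma$ is a staircase. It equals $2\alpha$ on $(1/2,1]$, then $2$ on $[1,3/2]$, then $2\alpha-1$ on $[3/2,2]$, then $3$ on $[2,5/2]$, and so on. Each step corresponds to a larger cluster of sites becoming the main source of information.

For curves with Brownian regularity, $\alpha=1$, removing the noise replaces $nm$ in the sampling term by $nm^2\log(e+n/m^{\nu+1})$. For $\alpha>1$ it improves the exponent of $n$, even when $m$ is bounded.

## 5 Optimal Design

### 5.1 Unrestricted Designs

Let
$$
d=\Big\lfloor n^{1/(\nu+1)}\wedge(nm)^{1/(\nu+2)}\wedge(nm/\sigma^2)^{1/\kappa}\Big\rfloor . \tag{5.1}
$$
The **burst design** treats the curves independently. Draw $j\in\{0,\dots,\lfloor\log_2d\rfloor\}$ with probability proportional to $2^{j/2}$, and draw a uniform point $u$. Measure the curve at $u+l2^{-j-2}\pmod 1$ for $0\le l\le m-2$, and at one further independent uniform site.

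**Theorem 5.1 (Best design).** Let $c_+I\in\mathcal V\subset\mathcal U$. Every design with $\sum_i\mathbb Em_i\le nm$ satisfies
$$
\mathcal M(\mathcal T;\mathcal V)\gtrsim n^{-\frac\nu{\nu+1}}+\Big(\frac{\sigma^2}{nm}\Big)^{\frac\nu\kappa}+(nm)^{-\frac\nu{\nu+2}} .
$$
If $m\ge q+3$, the burst design attains this rate.

### 5.2 Common and Partially Deterministic Grids

**Theorem 5.2 (Best common grid).** Among designs in which all curves share one deterministic list of at most $m$ sites,
$$
\inf_{\mathcal T}\mathcal M(\mathcal T;\mathcal U_{\rm diag})\asymp r_{\rm dense}+r_{\rm noise}+m^{-\nu}+m^{-8\alpha}.
$$
The rate is attained by superposing two equally spaced grids whose sizes are consecutive Fibonacci numbers.

**Corollary 5.3 (Partially deterministic grid).** Fix $\sigma>0$, on which the constants may depend. Observe each curve on the equally spaced grid of size $m$ and at $r\ge2$ independent uniform sites. If $c_+I\in\mathcal V\subset\mathcal U_{\rm reg}$, then
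$$
\mathcal M(\mathcal T;\mathcal V)\asymp r_{\rm dense}+\{n(m+r)\}^{-\nu/\kappa}+\min\{m^{-\nu},(nr)^{-\nu/\kappa}\}.
$$

### 5.3 Discussion

By Corollary 4.4, independent sampling is optimal among all designs when $\sigma^2\ge m^{1-2\alpha}$. It is suboptimal when $\sigma=0$ and $m^{\nu+1}=o(n)$.

The differences are largest for smooth curves. Consider the exponent of $1/n$ when $m$ is bounded, and let $\alpha$ grow with $s$ fixed. The exponent tends to $1/2$ with fixed noise, to $2/3$ for noiseless independent sites, and to $1$ for noiseless bursts.

## 6 Discussion and Future Directions

Theorems 4.2 and 5.1 also determine the minimax risk for the loss $\|\hat\beta-\beta\|^2$. It is the prediction rate raised to the power $s/(\alpha+s)$. For the upper bound, apply $\|f\|^2\le\|f\|_{-\alpha}^{2s/(\alpha+s)}\|f\|_s^{2\alpha/(\alpha+s)}$ to $f=\hat\beta-\beta$ and use Jensen's inequality. For the lower bound, note that both proofs use $U=c_+I$ and a hypercube within frequencies $[d,2d)$, where $d^{-\nu}$ is the rate. On that band the two losses differ by a factor of order $d^{2\alpha}$.

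The results have three limitations. We give no analogue of $\Xi$ for unknown eigenfunctions when no site is random. Adaptation is proved only for the balanced independent design. Finally, random designs are assumed to have known laws, and sequentially chosen sites are not covered.

## Appendix A. Preliminaries

We use two elementary facts repeatedly. If a vector $\zeta$ and a scalar $r$ are centered and jointly Gaussian, then
$$
\mathbb E\|\zeta\|^2r^2\le3\,\mathbb E\|\zeta\|^2\,\mathbb Er^2. \tag{A.1}
$$
If two laws are within total variation $1/2$ and have parameters $\theta_\pm$, then every estimator satisfies Le Cam's bound
$$
\tfrac12\mathbb E_+\|\hat\theta-\theta_+\|^2+\tfrac12\mathbb E_-\|\hat\theta-\theta_-\|^2\ge\tfrac18\|\theta_+-\theta_-\|^2. \tag{A.2}
$$

**Lemma A.1 (The whitened experiment).** Let $U\in\mathcal U$. Given the sites, $(Y_i,\xi_i)$ is centered Gaussian, with
$$
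\operatorname{Var}Y_i=\sigma_\varepsilon^2+\langle b,Ub\rangle,\qquad\mathbb EY_i\xi_i=A_ia,\qquad\operatorname{Cov}\xi_i=I+A_i(U-I)A_i^* .
$$
The last matrix lies between $(c_-\wedge1)I$ and $(c_+\vee1)I$. For two parameter points with $\|b\|,\|b'\|\lesssim1$ and the same $\operatorname{Var}Y_i$, the laws of the full data satisfy
$$
\mathrm{KL}\lesssim\langle a-a',J(a-a')\rangle+\sum_i\mathbb E\|A_i(U-U')A_i^*\|_F^2 .
$$

*Proof.* The unwhitened vector has covariance $S_iUS_i^*+\sigma^2I$, and its covariance with $Y_i$ is $S_iUb$. This gives the moments and the matrix bounds.

The standard deviation of $yY_i+z^\top\xi_i$ is at least $\sqrt{v_-}|y|$, and also at least $c\|z\|-C|y|$. So the joint covariance matrices satisfy $\Gamma,\Gamma'\succeq cI$. The sum of the two divergences between the conditional laws is
$$
\tfrac12\operatorname{tr}\{\Gamma^{-1}(\Gamma-\Gamma')\Gamma'^{-1}(\Gamma-\Gamma')\}\lesssim\|\Gamma-\Gamma'\|_F^2 .
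$$
Sum over subjects and average over sites. ∎

**Lemma A.2 (Duality).** For every bounded $J\succeq0$, some Hilbert–Schmidt operator $B$ satisfies (3.1).

*Proof.* Let $\mathcal O=\{\Omega\succeq0:\sum_k\bar k^\nu\Omega_{kk}\le1\}$. This set is convex and closed in trace norm. It is compact, because the trace norm of $\Omega-Q_d\Omega Q_d$ is at most $2d^{-\nu/2}$ on $\mathcal O$. The function
$$
F(B,\Omega)=\operatorname{tr}\{(I-BJ)\Omega(I-BJ)^*\}+\operatorname{tr}(BJB^*)
$$
is continuous, convex in $B$ and affine in $\Omega$. Since $\mathcal O$ is compact, the minimax theorem of Sion (1958) gives $\inf_B\sup_\Omega F=\sup_\Omega\inf_BF$.

Given $\Omega$, put $H=\Omega^{1/2}J\Omega^{1/2}$ and $G=\Omega^{1/2}(I+H)^{-1}\Omega^{1/2}$. Then $(I-GJ)\Omega^{1/2}=\Omega^{1/2}(I+H)^{-1}$, which gives $F(G,\Omega)=\operatorname{tr}G$. Also $G\preceq\Omega$ and $J^{1/2}GJ^{1/2}\preceq I$, so $\operatorname{tr}G\le\Psi(J)$.

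Since $\Psi(J)>0$, some $B$ has $\sup_\Omega F(B,\Omega)\le2\Psi(J)$. Taking $\Omega$ of rank one gives (3.1). ∎

The last constraint in the definition of $\Psi$ is equivalent to $G^{1/2}JG^{1/2}\preceq I$. Hence $J\preceq CJ'$ with $C\ge1$ implies $\Psi(J')\le C\Psi(J)$.

**Lemma A.3 (Bounds for $\Psi$).**

(i) Suppose $\langle h,Jh\rangle\le\theta\|h\|^2$ on a subspace of $\operatorname{span}\{e_k:d\le k<2d\}$ of dimension $p\ge1$. Then $\Psi(J)\gtrsim d^{-\nu}\wedge(p/\theta)$. In particular,
$$
\Psi(J)\gtrsim d^{-\nu}\wedge\frac{d^2}{\sum_{d\le k<2d}J_{kk}} . \tag{A.3}
$$

(ii) If $J$ is diagonal, then $1\wedge\inf_d\{\sum_{|k|<d}J_{kk}^{-1}+d^{-\nu}\}\lesssim\Psi(J)$.

*Proof.* For (i), let $G$ be the projection onto the subspace, multiplied by $\theta^{-1}\wedge\{(2d)^{-\nu}/p\}$. For (A.3), compress $J$ to the band. At least half of the resulting eigenvalues are at most twice their mean.

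For (ii), let $d$ be the least integer with $\sum_{|k|<d}J_{kk}^{-1}\ge d^{-\nu}$. A diagonal $G$ supported on $|k|<d$, with $G_{kk}\le J_{kk}^{-1}$ and trace $d^{-\nu}$, is feasible. So $\Psi(J)\ge d^{-\nu}$, which settles the case $d=1$. If $d\ge2$, the cutoff $d-1$ gives at most $2(d-1)^{-\nu}$. ∎

**A variational formula.** For a function $g$, put $N_T(g)=g(T)^\top V_T^{-1}g(T)$, so that $\langle h,P_Th\rangle=N_T(\Lambda^{1/2}h)$. Completing the square gives
$$
N_T(g)=\min_f\Big\{\|f\|_\alpha^2+\sigma^{-2}\sum_{t\in T}(f-g)(t)^2\Big\}
=\max_c\big\{2\mu_c(g)-\|\mu_c\|_{-\alpha}^2-\sigma^2\|c\|^2\big\}. \tag{A.4}
$$
Here $\mu_c(g)=\sum_jc_jg(t_j)$ and $\|\mu\|_{-\alpha}^2=\sum_k\bar k^{-2\alpha}\mu(e_k)^2$. If $\sigma=0$, the minimum is over $f$ that agree with $g$ on $T$. In particular, $N_T$ increases with $T$, and
$$
c\max_{t\in T}g(t)^2\le N_T(g)\le\sigma^{-2}\sum_{t\in T}g(t)^2 . \tag{A.5}
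$$
If $T$ contains disjoint sublists $T^1,\dots,T^M$, the minimum in (A.4) also gives
$$
N_T(g;\sigma^2)\ge M^{-1}\sum_{l=1}^MN_{T^l}(g;\sigma^2/M), \tag{A.6}
$$
where the second argument is the noise variance.

## Appendix B. Proofs of Theorems 3.1–3.3

### B.1 Proof of Theorem 3.1

Write $B=B[UJU]$. By Lemma A.1, $\mathbb E\hat b=BUJUb$. By independence of the subjects and (A.1), the total variance is at most
$$
\sum_i\mathbb E\|BUA_i^*\xi_i\|^2Y_i^2\lesssim\operatorname{tr}(BUJUB^*).
$$
Now apply (3.1) to $UJU$. ∎

### B.2 Proof of Theorem 3.2

**Known covariance.** Let $G\ne0$ be feasible for $\Psi(UJU)$. Take an orthonormal eigenbasis $(o_j)$ of the compact operator $G^{1/2}UG^{1/2}$, and put $v_j=G^{1/2}o_j$. These vectors are orthogonal for the norm $\|v\|_U^2=\langle v,Uv\rangle$. They satisfy
$$
\langle Uv_j,JUv_j\rangle\le1,\qquad\sum_j\|v_j\|_{\nu/2}^2\le1,\qquad\sum_j\|v_j\|^2=\operatorname{tr}G .
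$$
Keep finitely many nonzero $v_j$ that carry at least half of $\operatorname{tr}G$.

For signs $z_j$ and a small constant $\epsilon\le R/4$, let $b_z=\epsilon\sum_jz_jv_j$. All vertices have the same norm $\|b_z\|_U=\varrho$, and hence the same $\operatorname{Var}Y_i$. By Lemma A.1, neighboring vertices have divergence $O(\epsilon^2)$. By Pinsker's inequality they are within total variation $1/2$. Applying (A.2) along each $v_j$ and summing shows that every estimator has average risk at least $\varrho^2/2$ over the vertices.

Some vertices may lie outside $\mathcal E$. By Markov's inequality their proportion is at most $\epsilon^2/R^2\le1/16$. Project the estimator, in the norm $\|\cdot\|_U$, onto the ball of radius $\varrho$. This does not increase its loss at any vertex, and bounds the loss by $4\varrho^2$. The vertices outside $\mathcal E$ then contribute at most $\varrho^2/4$ to the average. So some vertex in $\mathcal E$ has risk at least $\varrho^2/4\gtrsim\operatorname{tr}G$.

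**Unknown eigenvalues.** Fix $k$ and a feasible sequence $h$ with $h_k\ge\omega_k/2$. For a small constant $\epsilon$, set
$$
U^\pm=\tfrac{c_-+c_+}2I\pm\epsilon\operatorname{diag}(h),\qquad a=c_-R\,\bar k^{-\nu/2}e_k,\qquad b^\pm=(U^\pm)^{-1}a .
$$
Then $U^\pm\in\mathcal U_{\rm diag}$ and $b^\pm\in\mathcal E$. The numbers $\langle b^\pm,U^\pm b^\pm\rangle$ differ by $O(\epsilon)$. We can therefore choose the two values of $\sigma_\varepsilon^2$ in $[v_-,v_+]$ so that $\operatorname{Var}Y_i$ is the same at both points.

Lemma A.1 gives divergence $O(\epsilon^2)$, while $\|b^+-b^-\|^2\gtrsim\epsilon^2\bar k^{-\nu}\omega_k^2$. Apply (A.2) and take the supremum over $k$. ∎

### B.3 Proof of Theorem 3.3

Let $\mathcal Ah=(A_i\operatorname{diag}(h)A_i^*)_{i\le n}$, a tuple of symmetric matrices. Give pairs $(h,H)$ the norm $\sup_\ell|h_\ell|\vee(\sum_i\|H_i\|_F^2)^{1/2}$. On the graph of $\mathcal A$, the functional $(h,\mathcal Ah)\mapsto h_k$ has norm $\omega_k$. By the Hahn–Banach theorem it extends to all pairs with the same norm. Write the extension as $\phi(h)+\sum_i\operatorname{tr}(M_{ik}H_i)$. Both parts have norm at most $\omega_k$, which is (3.2).

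Let $U=\operatorname{diag}(u)$. By Lemma A.1 and (3.2) with $h=u-1$, the unclipped $\hat u_k$ has bias $O(\omega_k)$. It is a sum of independent Gaussian quadratic forms, so its variance is at most $2(c_+\vee1)^2\sum_i\|M_{ik}\|_F^2$. Hence $\mathbb E(\hat u_k-u_k)^2\lesssim\omega_k^2$.

Since $\|a\|_{\nu/2}\le c_+R$, the calculation in B.1 gives $\mathbb E\|\hat a-a\|^2\lesssim\Psi(J)$. Finally,
$$
c_-|\hat b_k-b_k|\le|\hat a_k-a_k|+|b_k|\,|\hat u_k-u_k| . \tag{B.1}
$$
Square, sum over $k$, and use $\sum_kb_k^2\omega_k^2\le R^2\Xi$. ∎

## Appendix C. Upper Bound With Unknown Eigenfunctions

**Proposition C.1.** For every $U\in\mathcal U$, the iteration (3.3) satisfies
$$
\mathbb E\|x_{l_*}-b\|^2\lesssim\operatorname{tr}(BJB^*)+\sup_{h\in\mathcal E}\|(BJ-Q_d)Uh\|^2+\|(I-Q_d)b\|^2+n^{-2}.
$$
If $BJ=Q_d$, the bound remains valid under the following three changes:

- $\mathcal E$ is replaced by $\mathcal E_0=\{x:\|\Lambda^{-1/2}x\|\le R\}$;
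- the true noise variance is only assumed to be at most $\sigma^2$;
- $U\succeq c_-I$ is weakened to $U\succeq0$ and $Q_dUQ_d\succeq c_-Q_d$.

*Proof.* Denote the first two terms of the bound by $v$ and $\theta^2$. Put
$$
h=b-x_{l-1}\in2\mathcal E,\qquad g_l=p_l^{-1}\sum_{i\in I_l}BA_i^*\xi_ir_i(x_{l-1}),\qquad J_l=p_l^{-1}\sum_{i\in I_l}P_i .
$$

**Step 1: one batch.** Condition on the lists $T_i$, the assignment to batches, and all data from earlier batches. The summands of $g_l$ are then independent, and $f=\Lambda^{-1/2}x_{l-1}$ is fixed, with $\|f\|\le R$.

Averaging $f(t_i')Z_i'$ over the extra site and its error gives $\langle X_i,f\rangle$. So $\xi_ir_i$ has conditional mean $A_iUh$, and $g_l$ has conditional mean $BJ_lUh$.

Given $t_i'$ as well, $(\xi_i,r_i)$ is centered Gaussian, and $\operatorname{Var}r_i\lesssim1+f(t_i')^2$. Apply (A.1) and integrate over $t_i'$. The conditional second moment of $BA_i^*\xi_ir_i$ is then $\lesssim\operatorname{tr}(BP_iB^*)$. Hence
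$$
\mathbb E\|g_l-BJ_lUh\|^2\lesssim v/p_l .
$$

**Step 2: the design of the batch.** The operator $J_l$ is a sum of independent terms, and $\mathbb EJ_l=J$. Since $P_i^2\preceq P_i$,
$$
\mathbb E\|B(J_l-J)\|_F^2\le p_l^{-1}\sum_i\mathbb E\operatorname{tr}(BP_i^2B^*)\le v/p_l .
$$
We have $\|Uh\|\le2c_+R$ surely, so the dependence of $h$ on $J_l$ is harmless. Together with Step 1, this gives
$$
\mathbb E\|g_l-Q_dUh\|^2\lesssim v/p_l+\theta^2 .
$$

**Step 3: contraction.** The map $\Pi$ is nonexpansive and fixes $Q_db$. On the range of $Q_d$, the operator $I-Q_dUQ_d/c_+$ has norm at most $\rho$. Write $h=(Q_db-x_{l-1})+(I-Q_d)b$. Then $E_l=(\mathbb E\|x_l-Q_db\|^2)^{1/2}$ satisfies
$$
E_l\le\rho E_{l-1}+\|(I-Q_d)b\|+C\theta+C\sqrt{v/p_l}.
$$
Iterate, using $E_0\le R$ and $\sum_l\rho^{l_*-l}p_l^{-1/2}\lesssim\sum_{j\ge0}\rho^{j/2}\lesssim1$. This proves the bound.

If $BJ=Q_d$, then $\theta=0$. The rest of the argument used only $\|f\|\le R$, $\|h\|\le2R$, $\operatorname{Cov}\xi_i\preceq(c_+\vee1)I$, bounded variances of $Y_i$ and $Z_i'$, and the facts in Step 3. These survive the three changes. ∎

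**Proof of Theorem 3.4.** Take $d=n$ and $B=Q_nB[J]$. For $U\in\mathcal U_{\rm reg}$, (3.1) bounds the first two terms in Proposition C.1 by $C\Psi(J)$. The last two are $O(1/n)$. Since $J\preceq nI$, the choice $G=Q_1/n$ shows that $\Psi(J)\ge1/n$. This proves the first claim.

Under rotation invariance, $J$ is real, self-adjoint and commutes with rotations. It is therefore diagonal, with $J_{kk}=J_{-k,-k}$. By (A.5), $0<J_{kk}\le n$. Take $B=\operatorname{diag}(J_{kk}^{-1}\mathbf 1\{|k|<d\})$. Then $BJ=Q_d$, and Proposition C.1 gives (3.4). The zero estimator has bounded risk, so Lemma A.3(ii) gives the bound $\Psi(J)$ over $\mathcal U$. ∎

**Proof of Corollary 3.5.** Parts (a) and (b), and the lower bound in (c), follow from Theorems 3.1–3.3.

For the upper bound in (c), remove one uniform site $t'$ from each list $T$. Call the shortened list $T^-$ and the resulting information operator $J^-$. Use the minimizer $f$ for $T^-$ as a candidate in (A.4) for $T$. Since $f(t')^2\lesssim\|f\|_\alpha^2$ and $\sigma\ge\sigma_0$,
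$$
N_T(g)\lesssim N_{T^-}(g)+g(t')^2 .
$$
The list $T^-$ still has a uniform site, so (A.5) gives $\mathbb Eg(t')^2\lesssim\mathbb EN_{T^-}(g)$. Thus $J\preceq CJ^-$, and $\Psi(J^-)\lesssim\Psi(J)$. Apply Theorem 3.4 to the shortened design. ∎

## Appendix D. Proofs Under Independent Design

In this appendix $\hat f$ denotes a Fourier transform or complex Fourier coefficient, and $f[t_0,\dots,t_j]$ a divided difference. Fix a smooth $\phi\ge0$, supported in $[-1/8,1/8]$, with integral one. Then $|\hat\phi|^2\ge1/2$ on $[-1,1]$. For $0<L\le1$, let $\phi_{L,u}$ be the periodization of $\phi((\cdot-u)/L)$.

For $y_1\le\dots\le y_q$, put $y_*=y_1\cdots y_{q-1}$, with $y_*=1$ if $q=1$. Then
$$
\tau(y)\asymp\begin{cases}y_*^2\,y_q^{2\vartheta},&\vartheta>0,\\ y_*^2\log(ey_q/y_{q-1}),&\vartheta=0.\end{cases} \tag{D.1}
$$
To see this, write the integral against $dL/L$. The integrand is a continuous piecewise power of $L$, with exponent $2\alpha-1-2j$ after the $j$th breakpoint. This exponent is positive for $j<q-1$, equals $2\vartheta$ for $j=q-1$, and is negative for $j=q$. Note that $\vartheta=0$ forces $q\ge2$.

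### D.1 Three deterministic lemmas

**Lemma D.1.** If $\psi\in C^j(\mathbb R)$ vanishes outside $[-1,1]$, then for distinct real $z_i$,
$$
|\psi[z_0,\dots,z_j]|\le C_j\|\psi\|_{C^j}\prod_{i=0}^j(1+|z_i|)^{-1}.
$$

*Proof.* If all $|z_i|\le2$, use the mean value theorem. Otherwise, by symmetry, suppose $|z_j|>2$. For $j=0$ the left side is zero. For $j\ge1$ it equals $|\tilde\psi[z_0,\dots,z_{j-1}]|$, where $\tilde\psi(z)=\psi(z)/(z-z_j)$. This function vanishes outside $[-1,1]$ and has $C^{j-1}$ norm at most $C\|\psi\|_{C^j}/(1+|z_j|)$. Induct on $j$. ∎

The next lemma shows that clusters in different arcs contribute additively.

**Lemma D.2.** Consider disjoint half-open arcs $I$ of a common length $\ell\le1/3$. Suppose that in each arc, $T$ has sites $t_i=t_0+y_i^I$ for $0\le i\le q+1$, where $0=y_0^I<y_1^I$ and $y^I_{i+1}\ge(1+1/q)y^I_i$. Put $\Delta_I(g)=y_1^I\cdots y_{q+1}^I\,g[t_0,\dots,t_{q+1}]$. Then
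$$
N_T(g)\gtrsim\sum_I\frac{\Delta_I(g)^2}{\sigma^2+\tau(y^I_1,\dots,y^I_q)} .
$$

*Proof.* Within an arc, $|t_i-t_l|\ge(y_i\vee y_l)/(q+1)$ for $i\ne l$. So $\Delta_I$ is a combination of point evaluations with bounded coefficients.

At most one translate of the bump in $\phi_{L,u}$ meets a given arc. Let $u$ denote its center, and let $t_l$ be the node nearest to $u$. For $i\ne l$ we have $|t_i-u|\ge|t_i-t_l|/2\gtrsim y_i\vee y_l$. Lemma D.1, rescaled by $L$, gives
$$
|\Delta_I(\phi_{L,u})|\lesssim\prod_{i=1}^{q+1}(1\wedge y_i^I/L).
$$
The left side vanishes for $u$ outside a set of measure $O(L)$. For each $u$, it is nonzero for at most $2+L/\ell$ arcs. Also $(2+L/\ell)(1\wedge y^I_{q+1}/L)^2\le3$. For $\mu=\sum_Iz_I\Delta_I$, the Cauchy–Schwarz inequality therefore gives
$$
\int_0^1\mu(\phi_{L,u})^2du\lesssim L\sum_Iz_I^2\prod_{i=1}^q(1\wedge y_i^I/L)^2 .
$$
By Parseval's identity the left side equals $\sum_kL^2|\hat\phi(Lk)|^2|\hat\mu(k)|^2$. Multiply by $L^{2\alpha-3}$ and integrate over $0<L\le1$, keeping only $L\le1/\bar k$ in the $k$th term. This yields
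$$
\|\mu\|_{-\alpha}^2\lesssim\sum_Iz_I^2\tau(y^I_1,\dots,y^I_q).
$$
Now use the maximum in (A.4), with $z_I=c\Delta_I(g)/\{\sigma^2+\tau(y_1^I,\dots,y_q^I)\}$ and $c$ small. ∎

The last lemma gives a matching bound in the other direction, for any configuration of sites.

**Lemma D.3.** Let $0<h\le1/2$ and $\psi=\phi_{h,0}$. Let $T\subset[-1/2,1/2)$ have at least $q+1$ sites, all distinct, ordered so that $|t_0|\le|t_1|\le\cdots$. Put $y_i=h+|t_i|$, and let $M_0$ be the number of sites in $[-h/8,h/8]$. Then
$$
N_T(\psi)\lesssim\frac{M_0}{\sigma^2+\tau(y_1,\dots,y_q)} .
$$

*Proof.* If $M_0=0$, then $N_T(\psi)=0$. In general (A.5) gives $N_T(\psi)\lesssim M_0/\sigma^2$. By (A.4), it suffices to find $f$ that agrees with $\psi$ on $T$ and has $\|f\|_\alpha^2\lesssim1/\tau(y)$.

If $|t_q|\le h$, take $f=\psi$. Then $\|f\|_\alpha^2\lesssim h^{1-2\alpha}\asymp1/\tau(y)$.

Now suppose $|t_q|>h$, so that $y_q<2|t_q|\le1$. Let $\pi$ be the polynomial of degree less than $q$ that interpolates $\psi$ at $t_0,\dots,t_{q-1}$. Let $\chi$ be smooth, equal to one on $[-1/4,1/4]$, and zero outside $(-1/2,1/2)$. For $y_{q-1}\le L\le y_q$, put $f_L(t)=\pi(t)\chi(t/L)$.

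This function agrees with $\psi$ at $t_0,\dots,t_{q-1}$, because $\chi(\cdot/L)=1$ on the support of $\psi$. Both functions vanish at the remaining sites.

Lemma D.1 gives $|\psi[t_0,\dots,t_j]|\lesssim(y_1\cdots y_j)^{-1}$. By Newton's formula, $|\pi|\lesssim L^{q-1}/y_*$ on $[-L,L]$. Since $\pi$ has bounded degree, the same bound holds for the $C^{q+1}$ norm of $f_L(L\,\cdot)$. Therefore
$$
|\hat f_L(k)|\lesssim y_*^{-1}L^q(1+L\bar k)^{-q-1},\qquad\|f_L\|_\alpha^2\lesssim y_*^{-2}L^{-2\vartheta}.
$$
If $\vartheta>0$, take $L=y_q$ and use (D.1).

If $\vartheta=0$, let $f$ be the average of $f_L$ over the values $L=2^{-j}y_q\ge y_{q-1}$ with $j\ge0$. There are $H\asymp\log(ey_q/y_{q-1})$ such values. Summing geometric series gives
$$
|\hat f(k)|\lesssim(Hy_*)^{-1}\bar k^{-q}\min\{(y_q\bar k)^q,\ 1,\ (y_{q-1}\bar k)^{-1}\}.
$$
Here $2\alpha-2q=-1$, so $\|f\|_\alpha^2\lesssim(Hy_*)^{-2}H\asymp1/\tau(y)$. ∎

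### D.2 Proof of Proposition 4.1

Put
$$
\mathcal I(k)=\int_{[0,1]^q}\frac{dx}{\sigma^2+\tau(k^{-1}\mathbf 1+x/m)} .
$$
By homogeneity, $W_m(k)=1\wedge mk^{-2\alpha}\mathcal I(k)$. By rotation invariance, $\mathbb EP_T=\operatorname{diag}(w_k)$ and $w_k=w_{-k}$.

**Step 1: upper bound.** Apply Lemma D.3 with $h=1/(2d)$, and write $M_0$ as a sum of $m$ indicators. Fix one site, and let $r_1\le r_2\le\cdots$ be the distances of the other $m-1$ sites from the origin. These are independent of the fixed site, and $|t_i|\ge r_i$ for $1\le i\le q$. Hence
$$
\mathbb EN_T(\psi)\lesssim mh\,\mathbb E\frac1{\sigma^2+\tau(h+r_1,\dots,h+r_q)} .
$$
The density of $(mr_1,\dots,mr_q)$ is at most
$$
2^q(1-2x_q/m)_+^{m-1-q}\le2^qe^{-2x_q/(q+2)},\qquad x_q=\max_ix_i .
$$
The integrand is nonincreasing in each coordinate. So its integral over any unit cube in the positive orthant is at most its integral over $[0,1]^q$. Summing over cubes gives $\mathbb EN_T(\psi)\lesssim(m/d)\,\mathcal I(d)$.

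On the other hand,
$$
\mathbb EN_T(\psi)=\sum_k\bar k^{2\alpha}w_k|\hat\psi(k)|^2\gtrsim d^{2\alpha-2}\sum_{d\le k<2d}w_k .
$$
Together with $w_k\le1$, this proves the upper bound.

**Step 2: lower bound at high frequencies.** Choose a large constant $K$ with fractional part $1/4$, and put $\eta=K^{-q-1}/6$. Suppose $k\ge m/\eta$. Divide the circle into $m$ equal arcs. Call an arc *good* if it contains exactly $q+2$ sites, the first site $t_0$ lies in its left half, and the others are $t_0+y_i$ with
$$
y_i=K^i\Big(\frac1k+\frac{\eta x_i}m\Big),\qquad0\le x_1\le\dots\le x_q\le1\le x_{q+1}\le2,\qquad\cos(2\pi ky_1)\le0 .
$$
Such offsets satisfy $y_{i+1}\ge Ky_i$ and $y_{q+1}\le1/(2m)$, so they always fit in the arc.

On a good arc, the interpolation error formula gives
$$
\pm\Delta_I(g)=g(t_0)-\sum_{i=1}^{q+1}c_ig(t_i),\qquad c_i=\prod_{l\ge1,\,l\ne i}\frac{y_l}{y_l-y_i}.
$$
The weights sum to one, and $|c_i|\le C_q/K$ for $i\ge2$. So for large $K$,
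$$
|\Delta_I(e^{2\pi\mathrm ik\cdot})|\ge|1-e^{2\pi\mathrm iky_1}|-C_q/K\ge1 .
$$
Also $\tau(y_1,\dots,y_q)\lesssim\tau(k^{-1}\mathbf 1+x/m)$, where $x=(x_1,\dots,x_q)$.

Since $m\ge q+2$, an arc contains exactly $q+2$ sites with probability bounded below. Given this event, its ordered sites are uniform on a simplex, so $(x_1,\dots,x_{q+1})$ has density bounded below on the good region. Apply Lemma D.2 to $e_k$ and $e_{-k}$ on the good arcs, and take expectations:
$$
w_k\gtrsim mk^{-2\alpha}\int_{0\le x_1\le\dots\le x_q\le1}\frac{\mathbf 1\{\cos(2\pi ky_1)\le0\}\,dx}{\sigma^2+\tau(k^{-1}\mathbf 1+x/m)} .
$$
By the choice of $K$, the indicator is periodic in $x_1$ and equals one on the first half of each period, starting at zero. Without the indicator, the integral over $x_2,\dots,x_q$ is nonincreasing in $x_1$. So the indicator costs at most a factor $2$. By symmetry, the ordering costs a factor $q!$. Thus $w_k\gtrsim mk^{-2\alpha}\mathcal I(k)\ge W_m(k)$.

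**Step 3: the remaining frequencies.** For $0\le k<(q+2)/\eta$, (A.5) gives $w_k\gtrsim\bar k^{-2\alpha}\gtrsim1$.

For $(q+2)/\eta\le k<m/\eta$, form $M=\lfloor m/m'\rfloor$ groups of $m'=\lfloor\eta k\rfloor$ sites. Apply (A.6), and then Step 2 with $m'$ sites and noise variance $\sigma^2/M$. Since $m'\asymp k$,
$$
w_k\gtrsim1\wedge\frac{m'}{\sigma^2k^{2\alpha}/M+k}\asymp1\wedge\frac m{\sigma^2k^{2\alpha}}\ge W_m(k).
$$
Finally, $W_m(k)\ge W_m(\bar k)$. ∎

### D.3 Proofs of Theorem 4.2 and Corollary 4.4

By (4.1) and the minimality of $d_*$, we have $n(d_*)\asymp d_*^{\nu+1}$.

For the upper bound, treat the last site of each curve as the extra site in Theorem 3.4. For the remaining design, Proposition 4.1 and (4.1) give $J_{kk}\gtrsim n(d_*)$ when $|k|<d_*$. So (3.4) with $d=d_*$ is $O(d_*^{-\nu})$.

For the lower bound, Theorem 3.2 with $U=c_+I$, (A.3) and Proposition 4.1 give
$$
\mathcal M\gtrsim d_*^{-\nu}\wedge\frac{d_*}{n(d_*)}=d_*^{-\nu}.
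$$
This proves Theorem 4.2.

We turn to the corollary. For $k\lesssim m$ we have $\tau(\mathbf 1+kx/m)\asymp1$, and therefore
$$
W_m(k)\asymp1\wedge\frac m{\sigma^2k^{2\alpha}} . \tag{D.2}
$$
If $\sigma^2\ge m^{1-2\alpha}$ and $k\ge m$, then $k\,\tau(\mathbf 1+kx/m)\lesssim k^{2\alpha}m^{1-2\alpha}\le\sigma^2k^{2\alpha}$. So (D.2) holds for all $k$, which gives (a). Formula (D.2) at $k\asymp n^{1/(\nu+1)}$ gives sufficiency in (c). Necessity follows from the lower bound in Theorem 5.1.

For (b), let $\sigma=0$ and $z=k/m\ge1$. Then
$$
W_m(k)=1\wedge z^{-q-1}\int_{[1,1+z]^q}\frac{dy}{\tau(y)} .
$$
By (D.1), the integral has the order of $\int_1^{1+z}y^{-2\vartheta}dy$ if $\vartheta>0$, and of $\int_1^{1+z}dy/\log(ey)$ if $\vartheta=0$. For the upper estimate, order the coordinates and integrate out $y_*^{-2}$. When $\vartheta=0$, first use $\log(ey_q)\le\log(ey_q/y_{q-1})\log(ey_{q-1})$. For the lower estimate, restrict to $y_1,\dots,y_{q-1}\le3/2\le y_q$. Hence
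$$
W_m(k)\asymp z^{-\gamma}\log^\iota(ez). \tag{D.3}
$$
If $m^{\nu+1}\ge n$, then $d_*\asymp n^{1/(\nu+1)}$ by (D.2), and the first term in (b) dominates. Otherwise, solving $d_*^{\nu+1}\asymp nW_m(d_*)$ with (D.3) gives the second term. It then dominates, because $W_m\le1$. ∎

## Appendix E. Proof of Theorem 4.3

The estimator will satisfy $\|\hat\beta\|\le R$, so its loss is bounded. We may therefore assume that $n$ is large and ignore events of probability $O(1/n)$. Return zero if the construction below is undefined. By Corollary 4.4(c), we may discard sites so that $m\le n$. By (4.1), $n^{1/\kappa}\lesssim d_*\le n$. Each step uses its own quarter of the subjects.

**Step 1: the decay exponent.** Let $k=\lceil n^{1/(10\bar\alpha)}\rceil$, and let $\hat\lambda$ be the average of $Z_{i1}Z_{i2}e_k(t_{i1})e_k(t_{i2})$. Its mean is $\lambda=\langle e_k,\Sigma e_k\rangle\gtrsim n^{-1/5}$. A fourth-moment bound gives $|\hat\lambda-\lambda|\le n^{-1/4}\le\lambda/2$ with probability $1-O(1/n)$.

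Define $\hat\alpha$ by $(c_-/2)\bar k^{-2\hat\alpha}=\hat\lambda$. Then
$$
1\le n^{2(\alpha-\hat\alpha)}\le C_0,\qquad C_0=(4c_+/c_-)^{10\bar\alpha}.
$$
In particular, $\hat\alpha-1/2$ is bounded away from zero for large $n$.

Let $\hat\Lambda$, $\hat U$ and $\hat S_T$ be the objects of Section 2 with $\hat\alpha$ in place of $\alpha$. Put $K_T=S_TS_T^*$ and $\hat K_T=\hat S_T\hat S_T^*$. Then
$$
\hat U\preceq c_+I,\qquad Q_n\hat UQ_n\succeq(c_-/C_0)Q_n,\qquad K_T\preceq\hat K_T\preceq CK_T+n^{-2\bar\alpha}I . \tag{E.1}
$$
For the last inequality, split the frequencies at $n^{C'}$. Below this level, $\hat\Lambda$ and $\Lambda$ are comparable. The rest contributes norm at most $2m\sum_{|\ell|>n^{C'}}|\ell|^{-2\hat\alpha}$, which is at most $n^{-2\bar\alpha}$ for a large constant $C'$.

**Step 2: the noise level.** Select the $\lceil\log^2n\rceil$ subjects for which the least eigenvalue of $\hat K_{T_i}$ is smallest. Let $o_i$ be corresponding unit eigenvectors. Let $\hat\sigma^2$ be twice the average of $(o_i^\top Z_i)^2$ over these subjects, truncated at one.

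We claim that the selected eigenvalues are $O(d_*^{1-2\alpha})$. A fixed arc of length $1/(d_*\vee m)$ contains $q+1$ sites of a curve with probability $\gtrsim1\wedge(m/d_*)^{q+1}$. If $d_*>m$, then (D.3) and monotonicity in $\sigma$ give $W_m(d_*)\lesssim(m/d_*)^q$. In that case
$$
n(m/d_*)^{q+1}\gtrsim nW_m(d_*)/d_*\asymp d_*^\nu .
$$
So the expected number of such curves always grows at least as a power of $n$. By Chernoff's bound there are more than $\lceil\log^2n\rceil$ of them, with probability $1-O(1/n)$.

For such a curve, take a unit vector $c$, supported on these $q+1$ sites, that annihilates polynomials of degree less than $q$. Taylor's formula gives
$$
c^\top K_Tc\lesssim\sum_\ell\bar\ell^{-2\alpha}(1\wedge\bar\ell/d_*)^{2q}\lesssim d_*^{1-2\alpha}.
$$
With (E.1) and $d_*\le n$, this proves the claim.

Put $\sigma_1^2=\sigma^2\vee d_*^{1-2\alpha}$. Given the sites, the variables $o_i^\top Z_i$ are independent centered Gaussians with variances in $[\sigma^2,C\sigma_1^2]$. Chi-square tail bounds give $\sigma^2\le\hat\sigma^2\lesssim\sigma_1^2$ with probability $1-O(1/n)$.

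**Step 3: the candidates.** From now on, whiten with $(\hat\alpha,\hat\sigma)$. Let $\operatorname{diag}(\hat w_k)$ be the resulting expected information in $m-1$ uniform sites. By Step 2 and (E.1), $\hat K_T+\hat\sigma^2I\preceq C(K_T+\sigma_1^2I)$. Replacing $\sigma$ by $\sigma_1$ changes $W_m(d_*)$ by at most a constant factor. So Proposition 4.1, at noise level $\sigma_1$, gives
$$
\hat w_k\gtrsim W_m(d_*)\qquad\text{for }|k|<d_* . \tag{E.2}
$$
For each $d\le n$, run (3.3) with $BJ=Q_d$, with the set $\mathcal E_0$, and with $c_-/C_0$ in place of $c_-$. Call the output $x^d$, and write $\mathcal R_d$ for the loss of $\hat\Lambda^{-1/2}x^d$. Proposition C.1, (E.1) and (E.2) give
$$
\mathbb E\mathcal R_{d_*}\lesssim\frac{d_*}{nW_m(d_*)}+d_*^{-2\hat\alpha-2s}\lesssim d_*^{-\nu}.
$$

**Step 4: selection.** Condition on the first three groups. For $d,d'\le n$, each subject in the fourth group provides the statistic
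$$
-2\big\langle\operatorname{diag}(\hat w)^{-1}(x^d-x^{d'}),A_i^*\xi_i\big\rangle\ r_i\big((x^d+x^{d'})/2\big).
$$
By Step 1 of the proof of Proposition C.1, its mean is $\mathcal R_d-\mathcal R_{d'}$. By the same step and (E.1), its second moment is
$$
\lesssim\sum_k\frac{(x^d_k-x^{d'}_k)^2}{\hat w_k}\lesssim\frac{\mathcal R_d+\mathcal R_{d'}}{\min_{|k|<d\vee d'}\hat w_k}.
$$
Let $D(d,d')$ be the median of the means of this statistic over $\lceil\log^2n\rceil$ equal blocks. Put
$$
\operatorname{pen}(d)=\frac{\log^3n}{n\min_{|k|<d}\hat w_k}.
$$
Apply Chebyshev's inequality in each block, Hoeffding's inequality across blocks, and a union bound over pairs. With probability $1-O(1/n)$, for all $d$ and $d'$,
$$
|D(d,d')-\mathcal R_d+\mathcal R_{d'}|\le\tfrac14(\mathcal R_d+\mathcal R_{d'})+\operatorname{pen}(d)+\operatorname{pen}(d').
$$

Choose $\hat d$ to minimize $\max_{d'}\{D(d,d')+2\operatorname{pen}(d)-2\operatorname{pen}(d')\}$, and return $\hat\Lambda^{-1/2}x^{\hat d}$. At $d_*$ the criterion is at most $\frac54\mathcal R_{d_*}+3\operatorname{pen}(d_*)$. At $\hat d$, taking $d'=d_*$ shows that it is at least $\frac34\mathcal R_{\hat d}-\frac54\mathcal R_{d_*}-3\operatorname{pen}(d_*)$. Hence $\mathcal R_{\hat d}\lesssim\mathcal R_{d_*}+\operatorname{pen}(d_*)$.

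By (E.2), $\operatorname{pen}(d_*)\lesssim d_*^{-\nu-1}\log^3n\lesssim d_*^{-\nu}$. Take expectations and use Step 3. ∎

## Appendix F. Proofs for Optimal Design

### F.1 Proof of Theorem 5.1

For $d$ in (5.1),
$$
\frac dn+\frac{d^2}{nm}+\frac{\sigma^2d^{2\alpha+1}}{nm}\asymp d^{-\nu}, \tag{F.1}
$$
and $d^{-\nu}$ has the order of the stated rate.

**Lower bound.** We have $P_i\preceq I$ and $\operatorname{tr}P_i\le m_i$. By (A.5), $(P_i)_{kk}\le2m_i\bar k^{-2\alpha}/\sigma^2$. Hence
$$
\sum_{d\le k<2d}J_{kk}\le\min\{nd,\ nm,\ 2nm\,d^{1-2\alpha}/\sigma^2\}.
$$
Apply (A.3), (F.1) and Theorem 3.2.

**Upper bound.** The law of a burst is rotation invariant. Let $\operatorname{diag}(w_k)$ be its expected information. Fix $1\le k<d$, choose $j$ with $2^j\le k<2^{j+1}$, and put $h=2^{-j-2}$. This level is drawn with probability $\asymp(k/d)^{1/2}$.

At this level the burst visits $m'=(m-1)\wedge h^{-1}$ distinct sites, each at least $M=\lfloor(m-1)/m'\rfloor$ times. Suppose $(q+2)h\le1/3$. Then the burst fills $\lfloor m'/(q+2)\rfloor\asymp m\wedge k$ disjoint arcs of length $(q+2)h$.

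In each arc take $y_i=ih$. Then $\Delta_I$ is the forward difference of order $q+1$. Since $kh\in[1/4,1/2)$,
$$
|\Delta_I(e^{2\pi\mathrm ik\cdot})|=|e^{2\pi\mathrm ikh}-1|^{q+1}\ge1 .
$$
By (A.6) and Lemma D.2,
$$
N_T(e_k)+N_T(e_{-k})\gtrsim\frac{m\wedge k}{\sigma^2/M+k^{1-2\alpha}} .
$$
Since $M(m\wedge k)\asymp m$, it follows that
$$
w_k^{-1}\lesssim(d/\bar k)^{1/2}\big(1+\bar k/m+\sigma^2\bar k^{2\alpha}/m\big).
$$
The excluded frequencies, including $k=0$, are bounded. For them the same inequality follows from (A.5). Sum over $|k|<d$, and apply (3.4) and (F.1). ∎

### F.2 Proof of Theorem 5.2

**Lower bound.** Adding sites can only help, so assume that the grid has exactly $m$ sites. Theorem 5.1 gives the first two terms. Since $\operatorname{rank}J\le m$, Lemma A.3(i) with $d=m+1$ and $\theta=0$ gives $m^{-\nu}$.

For the last term we use a nonnegative trigonometric polynomial, a classical device in quadrature. Put
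$$
F(x)=\prod_{j,l\le m}\sin^2\big(\pi(x-t_j+t_l)\big).
$$
This function is even, has degree $m^2$, and vanishes at every difference $t_j-t_l$. Its complex Fourier coefficients are real and even, and satisfy $|\hat F(k)|\le\hat F(0)$. Define
$$
h_k=(1+m^2)^{-2\alpha}\,\bar k^{2\alpha}\,\hat F(k)/\hat F(0).
$$
Then $|h_k|\le1$. The $(j,l)$ entry of $S_T\operatorname{diag}(h)S_T^*$ is a multiple of $F(t_j-t_l)=0$. Hence $\omega_0\ge(1+m^2)^{-2\alpha}$, and Theorem 3.2 gives $m^{-8\alpha}$.

**Upper bound.** For bounded $m$ the claim is trivial. Otherwise take the largest consecutive Fibonacci numbers $p<p'$ with $p+p'\le m$. Use the two grids $\{j/p\}$ and $\{j/p'\}$, measuring the origin once for each. Fix $1\le d\le p/4$. For $|k|<d$, put
$$
\zeta_{ik}=\bar k^\alpha p^{-1}\sum_{j=0}^{p-1}Z_i(j/p)\,e_k(j/p),
$$
and define $\zeta_{ik}'$ in the same way from the second grid. Discrete orthogonality gives
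$$
\bar k^{-\alpha}\zeta_{ik}=\langle X_i,e_k\rangle+\sum_{\ell\in\mathcal L_k}c_{k\ell}\langle X_i,e_\ell\rangle+\bar\delta_{ik},\qquad\mathcal L_k=\{\ell:|\ell|=jp\pm|k|,\ j\ge1\},
$$
where $|c_{k\ell}|\le\sqrt2$ and $\operatorname{Var}\bar\delta_{ik}=\sigma^2/p$. We have $\sum_{\ell\in\mathcal L_k}\bar\ell^{-2\alpha}\lesssim\bar k^{-2\alpha}$, and likewise for the second grid. So $\zeta_{ik}$ and $\zeta'_{ik}$ have variance $\lesssim v_k$, where $v_k=1+\sigma^2\bar k^{2\alpha}/m$.

Let $\hat a_k=n^{-1}\sum_iY_i\zeta_{ik}$ for $|k|<d$, and let $\hat a_k=0$ otherwise. By the Cauchy–Schwarz inequality, the squared bias for $|k|<d$ is $\lesssim\sum_{\ell\in\mathcal L_k}a_\ell^2$. Each $\ell$ lies in at most two of these sets, and then $|\ell|\ge p/2$. Hence
$$
\mathbb E\|\hat a-a\|^2\lesssim\frac dn+\frac{\sigma^2d^{2\alpha+1}}{nm}+d^{-\nu}. \tag{F.2}
$$

Let $\hat u_k=n^{-1}\sum_i\zeta_{ik}\zeta'_{ik}$, clipped to $[c_-,c_+]$. Before clipping, its variance is $\lesssim v_k^2/n$. Its bias is $\lesssim\bar k^{2\alpha}\sum_{\ell\in\mathcal L_k\cap\mathcal L_k'}\bar\ell^{-2\alpha}$.

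We show that these common aliases are large. For such an $\ell$, there are $j,j'\ge1$ with $|jp-j'p'|\le2|k|$ and $|\ell|\ge j'p'/2$. The golden ratio $\varphi$ satisfies $|j-\varphi j'|\ge c/j'$ and $|p'-\varphi p|\le1/p$. Therefore
$$
cp/j'\le p|j-\varphi j'|\le2|k|+j'/p .
$$
This forces $j'\gtrsim p/\bar k$, and so $|\ell|\gtrsim m^2/\bar k$. Since $p$ and $p'$ are coprime, $|\ell|$ lies in at most four residue classes modulo $pp'$. The bias is thus $\lesssim(\bar k/m)^{4\alpha}$. Using $\bar k^{-\nu}v_k\le2$, we obtain
$$
\bar k^{-\nu}\,\mathbb E(\hat u_k-u_k)^2\lesssim v_k/n+m^{-\nu}+m^{-8\alpha}.
$$
Set $\hat b_k=\hat a_k/\hat u_k$ for $|k|<d$, and $\hat b_k=0$ otherwise. Combine the last bound with (B.1) and (F.2), and take $d\asymp m\wedge n^{1/(\nu+1)}\wedge(nm/\sigma^2)^{1/\kappa}$. ∎

### F.3 Proof of Corollary 5.3

The bound (F.2) holds for an equally spaced grid of any size. Take $U=c_+I$ and apply Theorem 3.2. This shows that the grid alone has
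$$
\Psi\lesssim r_{\rm dense}+(nm)^{-\nu/\kappa}+m^{-\nu}.
$$
By Theorem 3.4, the grid and one random site attain this bound over $\mathcal U_{\rm reg}$.

The random sites alone attain $r_{\rm dense}+(nr)^{-\nu/\kappa}$. For large $r$ this is Corollary 4.4(a). For bounded $r\ge2$ it follows from (3.4), since (A.5) gives $J_{kk}\gtrsim n\bar k^{-2\alpha}$. The smaller of the two bounds is at most a constant times the stated rate.

Theorem 5.1 gives the first two terms of the lower bound. For the third, let $d=\lceil2m\vee(nr)^{1/\kappa}\rceil$. Consider the vectors $h$ in the band $[d,2d)$ for which $\Lambda^{1/2}h$ vanishes on the grid. They form a subspace of dimension at least $d/2$. On it, (A.5) gives $\langle h,Jh\rangle\lesssim nr\,d^{-2\alpha}\|h\|^2$. Lemma A.3(i) and Theorem 3.2 then give $\mathcal M\gtrsim d^{-\nu}$. ∎

## References

Aronow, P. M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.

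Cai, T. T. and Li, Y. (2026). The cost of discretization in functional linear regression: minimax rates and adaptation. arXiv:2607.09350.

Cai, T. T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. *Ann. Statist.* 39.

Cai, T. T. and Yuan, M. (2012). Minimax and adaptive prediction for functional linear regression. *J. Amer. Statist. Assoc.* 107.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* 22.

Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. *Ann. Statist.* 18.

Friedlander, M. P. and Schmidt, M. (2012). Hybrid deterministic-stochastic methods for data fitting. *SIAM J. Sci. Comput.* 34.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* 35.

Huang, P.-H. and Kao, M.-H. (2025). New pilot-study design in functional data analysis. arXiv:2508.00176.

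Ji, H. and Müller, H.-G. (2017). Optimal designs for longitudinal and functional data. *J. R. Stat. Soc. B* 79.

Pathak, R., Wainwright, M. J. and Xiao, L. (2023). Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. arXiv:2303.12613.

Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. *Ann. Statist.* 48.

Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* 8.

Sphabmixay, S. (2026). Optimal estimation for functional linear regression with noisy discretized data. arXiv:2609.08671.

Vaidyanathan, P. P. and Pal, P. (2011). Sparse sensing with co-prime samplers and arrays. *IEEE Trans. Signal Process.* 59.

Yan, S. and Yao, F. (2026a). Functional linear regression from sparse to dense designs: a pooling-ridge method and minimax optimality. arXiv:2608.25468.

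Yan, S. and Yao, F. (2026b). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yao, F., Müller, H.-G. and Wang, J.-L. (2005). Functional linear regression analysis for longitudinal data. *Ann. Statist.* 33.

Zhou, H., Yao, F. and Zhang, H. (2023). Functional linear regression for discretely observed data: from ideal to reality. *Biometrika* 110.
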